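# Velocity-only regularity criteria for 3D magnetohydrodynamics: the $BMO^{-1}$ endpoint and a single frequency band

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a strong solution of the 3D viscous, resistive MHD equations cannot blow up if its velocity is suitably small on one sufficiently high frequency band $2^N\lesssim|\xi|\lesssim 2^{3N}$. Nothing is assumed about the magnetic field or the other frequencies. As a consequence, a weak solution is regular if its velocity alone is small, or continuous in time, in $BMO^{-1}$ or in $B^{-1+3/r}_{r,\infty}$ for any $r<\infty$. This was known for $r<6$. We reach $B^{-1}_{\infty,\infty}$ up to the square root of a logarithm. We also weaken the hypothesis of the Chen–Miao–Zhang theorem throughout its range.

## 1. Introduction

### 1.1 Setting

We consider on $\mathbb R^3$ the system
$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-b\cdot\nabla b+\nabla\pi&=\nu\Delta u,\\
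\partial_tb+u\cdot\nabla b-b\cdot\nabla u&=\eta\Delta b,\qquad \operatorname{div}u=\operatorname{div}b=0,
\end{aligned}\tag{1.1}
$$
with $\nu,\eta>0$. Put $z=(u,b)$ and $\mu=\min(\nu,\eta)$. All time intervals are finite.

A *weak solution* on $(0,T)$ is a distributional solution $z\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, taken weakly continuous in $L^2$ on $[0,T]$. It is *Leray–Hopf* if
$$
\|z(t)\|_2^2+2\int_{t_0}^t\big(\nu\|\nabla u\|_2^2+\eta\|\nabla b\|_2^2\big)\,d\tau\le\|z(t_0)\|_2^2\tag{1.2}
$$
for almost every $t_0$ and all $t\in[t_0,T]$. A *strong solution* on an interval $I$ is a solution in $C(I;H^1)\cap L^2_{loc}(I;H^2)$. A weak solution is *regular on $(0,T]$* if it is strong on $[\delta,T]$ for every $\delta>0$.

We use the following classical facts [ST]. Divergence-free $H^1$ data generate a unique maximal strong solution. It is smooth after the initial time, satisfies (1.2) with equality, and can be continued as long as its $H^1$ norm stays bounded. A weak solution with $z(t_0)\in H^1$ that satisfies (1.2) from $t_0$ coincides with this strong solution while the latter exists.

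Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $k\in\mathbb Z$ let $S_k=\chi(2^{-k}D)$ and $\Delta_k=S_k-S_{k-1}$. For $f\in L^2$ set
$$
\|f\|_{B^s_{p,\infty}}=\|S_0f\|_p+\sup_{j\ge1}2^{js}\|\Delta_jf\|_p,
$$
$$
\|f\|_*^2=\sup_{x\in\mathbb R^3,\,k\in\mathbb Z}2^{3k}\int_{B(x,2^{-k})}\sum_{j\ge k}4^{-j}|\Delta_jf|^2\,dy,
$$
$$
\|f\|_{bmo^{-1}}=\|S_0f\|_\infty+\|(1-S_0)f\|_* .
$$
Here $\|\cdot\|_*$ is the Littlewood–Paley norm of the Koch–Tataru space $BMO^{-1}=\dot F^{-1}_{\infty,2}$ [KT]. The space $bmo^{-1}$ contains $BMO^{-1}$ and the strictly increasing family $B^{-1+3/r}_{r,\infty}$, $2\le r<\infty$. It is contained in $B^{-1}_{\infty,\infty}$. The corresponding norm inequalities follow from Lemma 2.1. Constants $c,C$ depend only on $\chi$, unless a subscript names a parameter.

### 1.2 Previous results

He and Xin [HX] and Zhou [Z] proved Serrin-type criteria involving only $u$. The criterion $u\in C([0,T];L^3)$ is in [HX]. Chen, Miao and Zhang [CMZ08] proved regularity when
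$$
u\in L^q(0,T;B^{2/q-1}_{\infty,\infty})\quad\text{for some }1<q<\infty.\tag{1.3}
$$
Their conditions with a finite space exponent reduce to (1.3) by embedding. They treated $q=1$ in [CMZ07]. For $q=\infty$ they asked whether
$$
u\in C([0,T];B^{-1}_{\infty,\infty})\tag{1.4}
$$
implies regularity [CMZ08, Remark 1.4], as it does for the Navier–Stokes equations [CS10].

The best result toward this endpoint that I know is due to Cheskidov and Dai [CD, Theorems 1.1 and 1.3]. For $\gamma>0$ let
$$
Q_r(t)=\inf\{Q\in\mathbb N:\ 2^{j(3/r-1)}\|\Delta_ju(t)\|_r<\gamma\mu\ \text{ for all }j>Q\}.
$$
They prove the following **for $2\le r<6$** and $\gamma$ small depending on $r$. A solution that is regular on $(0,T)$ stays regular at $T$ if
$$
\limsup_{j\to\infty}\int_{T/2}^T1_{j\le Q_r(t)}\|\Delta_j\operatorname{curl}u\|_\infty\,dt\le\gamma,\tag{1.5}
$$
and in particular if
$$
\limsup_{t\uparrow T}\|u(t)-u(T)\|_{B^{-1+3/r}_{r,\infty}}<\gamma\mu/2.\tag{1.6}
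$$
The restriction $r<6$ arises because their $H^\sigma$ estimate needs $\frac12<\sigma<\frac3r$.

There are also logarithmic improvements of the Serrin conditions [ZF], and local criteria in terms of scaled Lebesgue norms of $u$ [WZ13]. The results of [MNS, WZ12] allow $u$ to be large in $L^\infty_tL^3_x$, but they require a hypothesis on $b$.

### 1.3 New results

For an integer $N\ge1$ let
$$
u^{[N]}=(S_{3N}-S_N)u=\sum_{j=N+1}^{3N}\Delta_ju .
$$
Let $c_0>0$ be the absolute constant fixed in Section 5.

**Definition.** Band $N$ is *quiet* on an interval $J$ if there is a nonnegative $g\in L^1(J)$ such that:

1. for almost every $t\in J$ one can write $u^{[N]}(t)=v+w$ with $v,w\in L^2$, $\|\nabla v\|_\infty\le g(t)$ and $\|w\|_*\le c_0\mu$;
2. $\int_Ig\,dt\le c_0N$ for every interval $I\subset J$ of length at most $4^{-N}$.

**Theorem 1 (one band suffices).** There is an absolute constant $C_0$ with the following property. Let $z$ be a strong solution on $[t_0,t_*)$. Suppose that band $N$ is quiet on $(t_0,t_*)$ for a single integer
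$$
N\ge C_0\log\Big(2+\frac{1+\|z(t_0)\|_{H^1}}{\mu}\Big).\tag{1.7}
$$
Then $z$ extends as a strong solution beyond $t_*$.

**Theorem 2 (the endpoint $q=\infty$).** There is an absolute $c>0$ such that a Leray–Hopf solution is regular on $(0,T]$ under any one of the following conditions.

**(a)** For every $t_*\in(0,T]$,
$$\limsup_{t,t'\uparrow t_*}\|u(t)-u(t')\|_{bmo^{-1}}\le c\mu .$$
In particular, let $X=BMO^{-1}$, or $X=B^{-1+3/r}_{r,\infty}$ with **any** $2\le r<\infty$. Then it suffices that $u\in C([0,T];X)$, or that $\sup_t\|u(t)\|_X\le c_X\mu$.

**(b)** The velocity satisfies
$$\liminf_{N\to\infty}\ \sup_{0<t<T}\sum_{j=N+1}^{3N}\big(2^{-j}\|\Delta_ju(t)\|_\infty\big)^2\le c\mu^2 .$$
In particular, it suffices that $\sup_t2^{-j}\|\Delta_ju(t)\|_\infty=o(j^{-1/2})$.

**(c)** Condition (1.4) holds, and the modulus of continuity $\omega(\tau)=\sup_{|t-t'|\le\tau}\|u(t)-u(t')\|_{B^{-1}_{\infty,\infty}}$ satisfies
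$$\liminf_{\tau\to0}\ \omega(\tau)\sqrt{\log(1/\tau)}\le c\mu .$$

**(d)** Condition (1.4) holds, and one further critical norm of $u$ is finite, with no restriction on its size. That is, $u\in L^\infty(0,T;B^{-1+3/r}_{r,\infty})$ for some $2\le r<\infty$, or $u\in L^{q,\infty}(0,T;B^{2/q-1}_{\infty,\infty})$ for some $1\le q<\infty$.

**Theorem 3 (the range $1<q<\infty$).** Let $1<q<\infty$ and $s=2/q-1$. There is $c_q>0$ such that a Leray–Hopf solution is regular on $(0,T]$ under any one of the following conditions.

**(a)** $\displaystyle\liminf_{N\to\infty}\frac1N\int_0^T\max_{N<j\le3N}\big(2^{js}\|\Delta_ju\|_\infty\big)^q\,dt\le c_q\mu^{q-1}$.

**(b)** $\displaystyle\liminf_{R\to\infty}\frac1{\log R}\int_0^T\min\big(\|u\|^q_{B^s_{\infty,\infty}},R\big)\,dt\le c_q\mu^{q-1}$.

**(c)** $\int_0^T\Phi\big(\|u\|^q_{B^s_{\infty,\infty}}\big)\,dt<\infty$ for some continuous, nondecreasing, concave $\Phi$ with $\Phi(0)=0$ and $\int_1^\infty\Phi(y)y^{-2}\,dy=\infty$.

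Under (1.3) the integrals in (a) and (b) are bounded. Here they may diverge, and they need to be controlled only along a sequence. Condition (b) also covers smallness in $L^{q,\infty}_tB^s_{\infty,\infty}$. In (c) one may take $\Phi(y)\approx y/(\log y\,\log\log y)$ for large $y$.

**Theorem 4 (the Cheskidov–Dai criterion for all finite $r$).** There is an absolute $c>0$ with the following property. Let $2\le r<\infty$, and define $Q_r$ with $0<\gamma\le c/\sqrt r$. A strong solution on $[t_0,T)$ extends beyond $T$ if
$$
\liminf_{N\to\infty}\frac1N\sum_{j=N+1}^{3N}\int_{t_0}^T1_{j\le Q_r(t)}\|\Delta_j\operatorname{curl}u\|_\infty\,dt\le c .
$$

Up to the values of the small constants, Theorems 2(a) and 4 contain (1.6) and (1.5) and remove the restriction $r<6$. Theorem 4 also replaces the upper limit in (1.5) by a lower limit of averages.

The definition of weak solution in [CMZ08] contains no energy inequality. Section 7 shows that (1.2) is automatic under (1.3), and also when $u\in L^\infty(0,T;bmo^{-1})$. So our results contain the theorem of [CMZ08] as stated there, and the particular cases listed in Theorem 2(a) hold for all weak solutions.

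**What is not proved.** We do not decide whether (1.4) alone implies regularity. Theorem 2 gives a positive answer when $B^{-1}_{\infty,\infty}$ is replaced by $bmo^{-1}$, when the modulus of continuity is $o(|\log\tau|^{-1/2})$, or when $u$ satisfies a bound as in (d).

### 1.4 Method

We estimate the total energy above frequency $2^k$, instead of the energy of each dyadic block. The flux into these frequencies is cubic in increments of $z$, and every term contains an increment of $u$. This is the Politano–Pouquet relation [PP], in the mollified form of Duchon and Robert [DR]. We bound the flux with an inequality of Maz'ya and Verbitsky [MV].

The resulting differential inequality involves only the tail energies at lower cutoffs, and it obeys a maximum principle, in the spirit of [KNV]. This controls $z$ in $B^\sigma_{2,\infty}$ for every $\sigma<1$, the scale also used in [CMZ08].

Splitting $u$ at a time-dependent wavenumber follows [CS14, CD]. For the Navier–Stokes equations, criteria localized to frequencies that tend to infinity at the singular time appear in [BG, L]. In Theorem 1 the band is fixed.

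## 2. Two lemmas on $BMO^{-1}$

**Lemma 2.1.** Let $f\in L^2$, $\mathcal J\subset\mathbb Z$, and $f_{\mathcal J}=\sum_{j\in\mathcal J}\Delta_jf$. The norm $\|\cdot\|_*$ is translation invariant, and
$$
\|K*f\|_*\le\|K\|_1\|f\|_*,\qquad \sup_j2^{-j}\|\Delta_jf\|_\infty\le C\|f\|_*,\qquad\|f\|_*\le C\|f\|_{\dot H^{1/2}},\tag{2.1}
$$
$$
\|f_{\mathcal J}\|_*^2\le C\sum_{j\in\mathcal J}4^{-j}\|\Delta_jf\|_\infty^2,\tag{2.2}
$$
$$
\|f_{\mathcal J}\|_*\le C\sqrt r\,\sup_{j\in\mathcal J}2^{j(3/r-1)}\|\Delta_jf\|_r\qquad(2\le r<\infty).\tag{2.3}
$$

*Proof.* Translation invariance is clear. The convolution bound follows from it by Minkowski's inequality.

For the second bound in (2.1), write $\Delta_jf=S_{j+1}\Delta_jf$. The mean of $|\Delta_jf|$ over any ball of radius $2^{-j}$ is at most $C2^j\|f\|_*$. Cover $\mathbb R^3$ by such balls with bounded overlap, and use the rapid decay of the kernel of $S_{j+1}$.

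Since $\Delta_i\Delta_j=0$ for $|i-j|\ge2$, we have
$$\|\Delta_if_{\mathcal J}\|_r\le C\sum_{j\in\mathcal J,\ |i-j|\le1}\|\Delta_jf\|_r\qquad(2\le r\le\infty).$$
The case $r=\infty$ gives (2.2). Taking $\mathcal J=\mathbb Z$ in (2.2) and using Bernstein's inequality gives the last bound in (2.1).

Finally, let $m$ be the supremum in (2.3). By Hölder's inequality,
$$
2^{3k}\int_{B(x,2^{-k})}4^{-i}|\Delta_if_{\mathcal J}|^2\le C2^{6k/r}4^{-i}\|\Delta_if_{\mathcal J}\|_r^2\le Cm^22^{-6(i-k)/r}.
$$
The sum over $i\ge k$ is at most $Crm^2$. ∎

The next inequality is due to Maz'ya and Verbitsky [MV, Theorem V]. We include a proof for the norm used here.

**Lemma 2.2.** Let $a\in L^2$ be scalar and let $F=(F_1,\dots,F_6)\in H^1$. For all $l,m$,
$$
\Big|\int aF_lF_m\,dx\Big|\le C\|a\|_*\|F\|_2\|\nabla F\|_2 .
$$

*Proof.* We have $a=\sum_j\Delta_ja$ in $L^2$, and $F_lF_m\in L^2$. Put $L_j=S_{j-4}F$ and $H_j=F-L_j$. A product of two components of $L_j$ has spectrum in $|\xi|\le2^{j-2}$, so it is orthogonal to $\Delta_ja$. Hence
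$$
\Big|\int aF_lF_m\Big|\le2\sum_j\int|\Delta_ja||L_j||H_j|+\sum_j\int|\Delta_ja||H_j|^2 .\tag{2.4}
$$
By Plancherel's theorem,
$$
\sum_j4^j\|H_j\|_2^2\le C\|\nabla F\|_2^2,\qquad\sum_j2^j\|H_j\|_2^2\le C\|F\|_{\dot H^{1/2}}^2\le C\|F\|_2\|\nabla F\|_2 .
$$
The second estimate and (2.1) bound the last sum in (2.4).

For the first sum we use Carleson's embedding theorem [St, Chapter II, §2]. It states that if a measure $\mathfrak m$ on $\mathbb R^3\times(0,\infty)$ satisfies $\mathfrak m(B(x,\rho)\times(0,\rho])\le K\rho^3$ for all $x,\rho$, then
$$\int|\psi_t*F|^2\,d\mathfrak m\le C_\psi K\|F\|_2^2$$
for every Schwartz function $\psi$, where $\psi_t=t^{-3}\psi(\cdot/t)$. The measure $\sum_j4^{-j}|\Delta_ja|^2dx\otimes\delta_{t=2^{-j}}$ satisfies the hypothesis with $K=C\|a\|_*^2$. Therefore
$$
\sum_j4^{-j}\int|\Delta_ja|^2|L_j|^2\le C\|a\|_*^2\|F\|_2^2 .
$$
The Cauchy–Schwarz inequality and the first Plancherel estimate finish the proof. ∎

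It is also shown in [MV] that this inequality characterizes $BMO^{-1}$. So Lemma 2.2 fails with $B^{-1}_{\infty,\infty}$ in place of $BMO^{-1}$.

## 3. The energy flux

Let $\mathcal B(a,f,f')=\int(a\cdot\nabla f)\cdot f'\,dx$. For divergence-free $u,b\in H^1$ define
$$
\Pi_k=\mathcal B(u,u,S_ku)+\mathcal B(u,b,S_kb)-\mathcal B(b,b,S_ku)-\mathcal B(b,u,S_kb).
$$
Testing (1.1) with $(S_ku,S_kb)$ gives
$$
\tfrac12\tfrac d{dt}\langle S_kz,z\rangle+\nu\langle S_k\nabla u,\nabla u\rangle+\eta\langle S_k\nabla b,\nabla b\rangle=-\Pi_k .\tag{3.1}
$$
With the unitary Fourier transform, put
$$
E_k=\int\big(1-\chi(2^{-k}\xi)\big)|\hat z|^2d\xi,\qquad D_k=\int\big(1-\chi(2^{-k}\xi)\big)|\xi|^2|\hat z|^2d\xi,
$$
$$
R_k^2=\int\min(|\xi|,2^k)^2|\hat z|^2d\xi .
$$
Then
$$
D_k\ge4^kE_k,\qquad\|\nabla z\|_2^2\le D_k+4R_k^2,\qquad R_k^2\le16\sum_{i\le k}4^iE_i .\tag{3.2}
$$
The first two inequalities follow from the support properties of $\chi$. For the third, given $\xi\ne0$, let $i$ be the largest integer with $i\le k$ and $2^{i+1}\le|\xi|$. Then $\chi(2^{-i}\xi)=0$ and $\min(|\xi|,2^k)\le2^{i+2}$.

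**Lemma 3.1.** Let $u,b\in H^1$ be divergence free. Let $u=v+w$ with $v,w\in L^2$, not necessarily divergence free. Then
$$
|\Pi_k|\le C\|\nabla v\|_\infty4^{-k}R_k^2+C\|w\|_*R_k\|\nabla z\|_2 .
$$

*Proof.* Let $\phi_k(h)=2^{3k}\phi(2^kh)$ be the kernel of $S_k$. It is a real, even Schwartz function. Write $\delta_hf=f(\cdot+h)-f$. For vector fields $a,f,f'\in H^1$ with $\operatorname{div}a=0$, we claim that
$$
\mathcal B(a,f,S_kf')+\mathcal B(a,f',S_kf)=\frac12\iint\big(\nabla\phi_k(h)\cdot\delta_ha\big)\big(\delta_hf\cdot\delta_hf'\big)\,dx\,dh .\tag{3.3}
$$
All integrals converge absolutely, because $H^1\subset L^3$.

To prove (3.3), set $W(x,y)=\nabla\phi_k(y-x)\cdot(a(y)-a(x))$. This kernel is symmetric. Also $\int W(x,y)\,dy=0$, since $\operatorname{div}a=0$ and $\int\nabla\phi_k=0$. Put $y=x+h$ and expand $\delta_hf\cdot\delta_hf'$. The terms $f(x)\cdot f'(x)$ and $f(y)\cdot f'(y)$ integrate to zero against $W$. So the right side of (3.3) equals
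$$
-\iint W(x,y)\,f(x)\cdot f'(y)\,dx\,dy=-\mathcal B(a,S_kf,f')-\mathcal B(a,S_kf',f).
$$
Integration by parts gives (3.3).

Apply (3.3) with $(a,f,f')=(u,u,u)$, $(u,b,b)$ and $(b,b,u)$. This yields
$$
\Pi_k=\frac14\iint\nabla\phi_k(h)\cdot\Big[\delta_hu\,|\delta_hz|^2-2\,\delta_hb\,(\delta_hu\cdot\delta_hb)\Big]dx\,dh .
$$
Each component of the bracket is a finite linear combination of terms $\delta_hu_n\,\delta_hz_l\,\delta_hz_m$. In each term, split only the first factor, as $\delta_hv_n+\delta_hw_n$. We have $|\delta_hv|\le|h|\|\nabla v\|_\infty$ and $\|\delta_hw\|_*\le2\|w\|_*$. Lemma 2.2 with $F=\delta_hz$ gives
$$
|\Pi_k|\le C\int|\nabla\phi_k(h)|\Big(|h|\,\|\nabla v\|_\infty\|\delta_hz\|_2^2+\|w\|_*\|\delta_hz\|_2\|\nabla z\|_2\Big)dh .
$$
Since $|e^{ih\cdot\xi}-1|\le\min(|h||\xi|,2)$, we have $\|\delta_hz\|_2\le(|h|+2^{1-k})R_k$. The lemma now follows from $\int|h|^n|\nabla\phi_k(h)|\,dh\le C2^{k(1-n)}$ for $n=0,1,2,3$. ∎

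## 4. A maximum principle for the tail energies

**Proposition 4.1.** For each $0<\beta<2$ there are $\varepsilon\in(0,1]$ and $\Gamma>0$, depending only on $\beta$, with the following property.

Let $z$ be a strong solution on $[t_0,t_1]$, let $A=\|z(t_0)\|_{H^1}^2$, and let $0\le g\in L^1(t_0,t_1)$. Suppose that for almost every $t$,
$$
u(t)=v+w,\qquad v,w\in L^2,\qquad\|\nabla v\|_\infty\le g(t),\qquad\|w\|_*\le\varepsilon\mu .
$$
Then, for every $\kappa\ge1$, $k\in\mathbb Z$ and $t\in[t_0,t_1]$,
$$
E_k(t)\le A\,\theta(t)\,(\kappa2^{-k})^\beta,\qquad\text{where}\quad\theta(t)=\exp\max_{t_0\le t'\le t}\int_{t'}^t\big(\Gamma g-\tfrac12\mu\kappa^2\big)d\tau .
$$

*Proof.* We may assume $A>0$.

*Step 1: a differential inequality.* Subtracting (3.1) from the energy equality gives $\frac12E_k'+\mu D_k\le\Pi_k$. By Lemma 3.1, (3.2), Young's inequality and $\varepsilon\le1$,
$$
\begin{aligned}
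|\Pi_k|&\le Cg4^{-k}R_k^2+C\varepsilon\mu R_k\big(D_k^{1/2}+2R_k\big)\\
&\le\tfrac\mu2D_k+C(g+\varepsilon\mu4^k)4^{-k}R_k^2 .
\end{aligned}
$$
Using (3.2) again, we obtain an absolute $C_1\ge1$ such that, for almost every $t$,
$$
E_k'+\mu4^kE_k\le C_1(g+\varepsilon\mu4^k)\sum_{i\le k}4^{i-k}E_i .\tag{4.1}
$$
Set
$$
C_2=\frac{C_1}{1-2^{\beta-2}},\qquad\Gamma=2C_2,\qquad\varepsilon=\frac1{4C_2}.
$$

*Step 2: the barrier.* Let $G(t)=\int_{t_0}^t(\Gamma g-\frac12\mu\kappa^2)\,d\tau$, so that $\log\theta(t)=G(t)-\min_{[t_0,t]}G$. The running minimum is absolutely continuous and nonincreasing. Hence $\theta$ is absolutely continuous, $\theta\ge1$, and
$$
\theta'/\theta\ge\Gamma g-\tfrac12\mu\kappa^2\quad\text{almost everywhere}.\tag{4.2}
$$
Define
$$
Y_k(t)=\frac{E_k(t)}{A\theta(t)(\kappa2^{-k})^\beta},\qquad M=\sup_{k\in\mathbb Z}\ \sup_{t_0\le t\le t_1}Y_k(t).
$$
We have $E_k\le\|z\|_{H^1}^2\min(1,4^{-k})\le\|z\|_{H^1}^22^{-\beta k}$. Therefore $M<\infty$ and $Y_k(t_0)\le1$ for all $k$.

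*Step 3: comparison.* If $2^k\le\kappa$, then $Y_k\le1$, because $E_k(t)\le\|z(t)\|_2^2\le A$.

If $2^k>\kappa$, put $a_k=\Gamma g+\frac12\mu4^k$. By (4.2), $\mu4^k+\theta'/\theta\ge a_k$. Insert $E_i\le MA\theta(\kappa2^{-i})^\beta$ in (4.1) and sum the geometric series. This gives
$$
Y_k'+a_kY_k\le C_2(g+\varepsilon\mu4^k)M=\tfrac12a_kM .
$$
So $(Y_k-M/2)\exp\int_{t_0}^ta_k$ is nonincreasing, and $Y_k(t)\le\max(1,M/2)$.

Taking the supremum over $k$ and $t$ gives $M\le\max(1,M/2)$. Since $M$ is finite, $M\le1$. ∎

## 5. Proof of Theorem 1

Take $\beta=19/10$, with the corresponding $\varepsilon$ and $\Gamma$ from Proposition 4.1. Fix
$$
c_0=\min\Big(\frac\varepsilon2,\ \frac{\log2}{12\,\Gamma}\Big).
$$
Let $A=\|z(t_0)\|_{H^1}^2$ and $\kappa=2^{4N/3}$. With $v,w,g$ from the definition of a quiet band, write
$$
u=\tilde v+\tilde w,\qquad\tilde v=S_Nu+v,\qquad\tilde w=w+(1-S_{3N})u .
$$

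*Frequencies below the band.* By Bernstein's inequality and the energy bound,
$$
\|\nabla\tilde v\|_\infty\le\tilde g:=g+C2^{5N/2}A^{1/2}.
$$
Dividing $[t',t]$ into intervals of length at most $4^{-N}$ gives $\int_{t'}^tg\le c_0N\big(1+4^N(t-t')\big)$. Since $8/3>5/2$, condition (1.7) with $C_0$ large implies
$$
\Gamma\big(c_0N4^N+C2^{5N/2}A^{1/2}\big)\le\tfrac12\mu2^{8N/3}=\tfrac12\mu\kappa^2 .
$$
Hence the function $\theta$ built from $\tilde g$ and $\kappa$ satisfies
$$
\theta(t)\le e^{\Gamma c_0N}\le2^{N/12}\qquad(t_0\le t<t_*).\tag{5.1}
$$

*Frequencies above the band.* Let $H(t)=\|(1-S_{3N})u(t)\|_*$. By (2.1), $H$ is continuous on $[t_0,t_*)$ and $H(t_0)^2\le CA2^{-3N}$. So $H(t_0)\le c_0\mu/2$ if $C_0$ is large.

Suppose that $H\le c_0\mu$ on $[t_0,t_1]$ for some $t_1\in(t_0,t_*)$. Then $\|\tilde w\|_*\le2c_0\mu\le\varepsilon\mu$ almost everywhere on this interval. Proposition 4.1 and (5.1) give
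$$
E_k(t)\le A\,2^{N/12}\big(2^{4N/3-k}\big)^{19/10}\qquad(k\in\mathbb Z,\ t_0\le t\le t_1).\tag{5.2}
$$
The energy in the shell $2^{k+1}\le|\xi|<2^{k+2}$ is at most $E_k$. So (2.1) and (5.2) give
$$
H(t)^2\le C\int_{|\xi|\ge2^{3N}}|\xi||\hat z|^2d\xi\le C\sum_{k\ge3N-1}2^kE_k\le CA\,2^{N/12+3N-19N/6}=CA\,2^{-N/12}.
$$
By (1.7) with $C_0$ large, this implies $H\le c_0\mu/2$ on $[t_0,t_1]$. By continuity, $H$ never reaches $c_0\mu$. Therefore (5.2) holds on all of $[t_0,t_*)$.

*Continuation.* Since $19/10>3/2$, (5.2) and the energy bound show that $z$ is bounded in $H^{3/4}\subset L^4$ on $[t_0,t_*)$. Testing (1.1) with $-\Delta z$ gives
$$
\tfrac12\tfrac d{dt}\|\nabla z\|_2^2+\mu\|\Delta z\|_2^2\le C\|z\|_4\|\nabla z\|_4\|\Delta z\|_2\le C\|z\|_4\|\nabla z\|_2^{1/4}\|\Delta z\|_2^{7/4}.
$$
Hence $\frac d{dt}\|\nabla z\|_2^2\le C\mu^{-7}\|z\|_4^8\|\nabla z\|_2^2$. By Gronwall's inequality the $H^1$ norm stays bounded, and $z$ extends beyond $t_*$. ∎

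## 6. Proofs of Theorems 2, 3 and 4

**Reduction.** Let $z$ be a Leray–Hopf solution. For almost every $t_0$, it coincides with the strong solution starting from $z(t_0)$, while the latter exists. So if $z$ is not regular on $(0,T]$, there are $0<t_0<t_*\le T$ such that $z$ is strong on $[t_0,t_*)$ and has no strong extension beyond $t_*$. We may replace $t_0$ by any later time before $t_*$.

By Theorem 1, we reach a contradiction once we show that infinitely many bands are quiet on $(t_0,t_*)$. The constants $c$ and $c_q$ will be decreased finitely many times.

### Proof of Theorem 3

For $q\ge1$ put
$$
F_{N,q}(t)=\max_{N<j\le3N}2^{j(2/q-1)}\|\Delta_ju(t)\|_\infty .
$$

**(a)** Fix $t$ and write $F=F_{N,q}(t)$. If $F=0$, take $v=w=0$. Otherwise let $\Lambda=(F/(\delta\mu))^{q/2}$, with $\delta>0$ chosen below. Let $v$ be the sum of the blocks $\Delta_ju$ with $N<j\le3N$ and $2^j\le\Lambda$, and let $w=u^{[N]}-v$. By (2.2), Bernstein's inequality and $1<q<\infty$,
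$$
\|w\|_*\le C_qF\Lambda^{-2/q}=C_q\delta\mu,\qquad\|\nabla v\|_\infty\le C_qF\Lambda^{2-2/q}=C_q(\delta\mu)^{1-q}F^q .\tag{6.1}
$$
Choose $\delta=c_0/C_q$ and $g=C_q(\delta\mu)^{1-q}F_{N,q}^q$. If $c_q$ is small, the hypothesis gives $\int_0^Tg\,dt\le c_0N$ for infinitely many $N$. These bands are quiet.

**(b)** For any $q\ge1$, Bernstein's inequality gives $F_{N,q}\le C2^{15N/2}\|u\|_2$. Hence, for large $N$,
$$
F_{N,q}^q\le\min\Big(\|u\|^q_{B^{2/q-1}_{\infty,\infty}},\ 2^{8qN}\Big).\tag{6.2}
$$
Given a large $R$, take $N=\lfloor(\log_2R)/(8q)\rfloor$. Then (6.2) shows that the lower limit in (a) is at most $8q\log2$ times the lower limit in (b).

**(c)** Put $f=\|u\|^q_{B^s_{\infty,\infty}}$ and $m(R)=\int_0^T\min(f,R)\,dt$. By concavity,
$$
\Phi(y)=ay+\int_{(0,\infty)}\min(y,R)\,d\rho(R),
$$
where $a\ge0$ and $\rho=-\Phi''$ is a locally finite positive measure on $(0,\infty)$.

If $a>0$, then $f\in L^1$ and (b) holds. If $a=0$, Tonelli's theorem gives
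$$
\infty=\int_1^\infty\frac{\Phi(y)}{y^2}\,dy=\Phi(1)+\int_{(1,\infty)}\log R\,d\rho(R),\qquad\int m\,d\rho=\int_0^T\Phi(f)\,dt<\infty .
$$
These two facts force $\liminf_{R\to\infty}m(R)/\log R=0$. So (b) holds in this case too. ∎

### Proof of Theorem 2

**(a)** Choose $t_0$ so close to $t_*$ that $\|u(t)-u(t_0)\|_{bmo^{-1}}\le2c\mu$ on $(t_0,t_*)$. For $N\ge1$ we have $(S_{3N}-S_N)S_0=0$, and the kernel of $S_{3N}-S_N$ is bounded in $L^1$ uniformly in $N$. By (2.1),
$$
\|u^{[N]}(t)\|_*\le Cc\mu+C\|u^{[N]}(t_0)\|_{\dot H^{1/2}}\qquad(t_0<t<t_*).
$$
The last term tends to zero as $N\to\infty$. So, for small $c$, all sufficiently high bands are quiet, with $v=0$ and $g=0$.

The particular cases follow from $\|f\|_{bmo^{-1}}\le C_X\|f\|_X$. This inequality is a consequence of (2.1), (2.3) and Bernstein's inequality.

**(b)** By (2.2), infinitely many bands are quiet, with $v=0$ and $g=0$. The particular case follows from $\sum_{j=N+1}^{3N}1/j\le\log3$.

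**(c)** Put
$$\alpha_j=\sup_t2^{-j}\|\Delta_ju(t)\|_\infty,\qquad\mathcal D=\int_0^T\|\nabla u\|_2^2\,dt .$$
Let $0<\tau\le T$. Every $t\in[0,T]$ lies within distance $\tau$ of a time $t'$ with $\|\nabla u(t')\|_2^2\le\mathcal D/\tau$. Bernstein's inequality at time $t'$ gives
$$
\alpha_j\le\omega(\tau)+C2^{-j/2}(\mathcal D/\tau)^{1/2}\qquad(j\ge1).\tag{6.3}
$$
For small $\tau$ take $N=\lceil2\log_2(1/\tau)\rceil$. Then
$$
\sum_{j=N+1}^{3N}\alpha_j^2\le C\omega(\tau)^2\log(1/\tau)+C\mathcal D\tau .
$$
So the hypothesis of (b) holds if the constant in (c) is small enough.

**(d)** By (1.4) and (6.3), $\alpha_j\to0$ as $j\to\infty$.

In the first case, interpolation gives
$$
\big(2^{j(3/(2r)-1)}\|\Delta_ju\|_{2r}\big)^2\le\alpha_j\|u\|_{B^{-1+3/r}_{r,\infty}} .
$$
By (2.3) with exponent $2r$, $\operatorname{ess\,sup}_t\|u^{[N]}(t)\|_*\to0$. So all sufficiently high bands are quiet.

In the second case, $f=\|u\|^q_{B^{2/q-1}_{\infty,\infty}}$ satisfies $|\{f>y\}|\le K/y$ for some $K$ and all $y>0$. Hence $\int_0^T\min(f,R)\,dt\le T+K\log R$ for $R\ge1$. By (6.2), $\int_0^TF_{N,q}^q\,dt=O(N)$. From the definitions,
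$$F_{N,2q}^2\le\Big(\sup_{j>N}\alpha_j\Big)F_{N,q}.$$
Therefore $\int_0^TF_{N,2q}^{2q}\,dt=o(N)$, and Theorem 3(a) applies with exponent $2q$. ∎

### Proof of Theorem 4

Let $v$ be the sum of the blocks $\Delta_ju(t)$ with $N<j\le3N$ and $j\le Q_r(t)$. Let $w=u^{[N]}-v$. By (2.3), $\|w\|_*\le C\sqrt r\,\gamma\mu\le c_0\mu$ if $c$ is small.

Since $u$ is divergence free, $\|\nabla\Delta_ju\|_\infty\le C\|\Delta_j\operatorname{curl}u\|_\infty$. Hence
$$
\|\nabla v\|_\infty\le g(t):=C\sum_{j=N+1}^{3N}1_{j\le Q_r(t)}\|\Delta_j\operatorname{curl}u(t)\|_\infty .
$$
For small $c$, the hypothesis gives $\int_{t_0}^Tg\,dt\le c_0N$ for infinitely many $N$. Theorem 1 applies. ∎

## 7. Weak solutions without an energy inequality

**Proposition 7.1.** Let $z$ be a weak solution on $(0,T)$. Suppose that $u$ satisfies (1.3), or that $u\in L^\infty(0,T;bmo^{-1})$. Then (1.2) holds with equality for all $0\le t_0\le t\le T$.

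*Proof.* In both cases there are $g\in L^1(0,T)$ and $K<\infty$ such that, for almost every $t$, we have $u=v+w$ with $\|\nabla v\|_\infty\le g(t)$ and $\|w\|_*\le K$. In the second case take $v=S_0u$. In the first case split all the blocks $j\ge1$ as in (6.1), with $F=\|u\|_{B^{2/q-1}_{\infty,\infty}}$, and add $S_0u$ to $v$.

The equations give $\partial_tz\in L^{4/3}(0,T;H^{-1})$. So $S_{k+1}z$ is absolutely continuous with values in $L^2$. Since $\langle S_kz,z\rangle=\langle S_kS_{k+1}z,S_{k+1}z\rangle$, identity (3.1) holds for weak solutions.

By Lemma 3.1,
$$
|\Pi_k|\le Cg\|z\|_2^2+CK\|\nabla z\|_2^2 .
$$
The right side is integrable in time and independent of $k$. Whenever $z(t)\in H^1$, we have $S_kz(t)\to z(t)$ in $H^1$, and so
$$
\Pi_k(t)\to\mathcal B(u,u,u)+\mathcal B(u,b,b)-\mathcal B(b,b,u)-\mathcal B(b,u,b)=0 .
$$
Integrate (3.1) over $[t_0,t]$ and let $k\to\infty$, using dominated convergence. ∎
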